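# Optimality costs one bit: a short proof of Courcelle's theorem with optimality predicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gima (2026) extended Courcelle's theorem to a logic that can quantify over the optimal, second-best, … solutions of its own formulas. We give a short, self-contained proof of the full theorem. We fix the decomposition tree and allow a tree automaton to have a different transition table at each node. Such an automaton can recognize its own minimum-weight solutions with one extra bit of state. Optimality then becomes one more case in the textbook translation of formulas into automata. The only results we import are algorithms for finding the decompositions.

## 1. Introduction

### The theorem

Let $G$ be a graph with $n\ge1$ vertices, possibly equipped with unary predicates and constants. In $\mathsf{CMSO}_1$, the universe is $D=V(G)$ and the binary relation $R$ is adjacency. In $\mathsf{CMSO}_2$, the universe is $D=V(G)\cup E(G)$, and $R(v,e)$ says that the vertex $v$ is an end of the edge $e$. Both logics quantify over elements and subsets of $D$, and both have atoms $|X|\equiv p'\pmod p$.

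A function $f$ on $\ell$-tuples of subsets of $D$ is *additive* if
$$f(S_1,\dots,S_\ell)=\sum_{v\in D}g_v\big([v\in S_1],\dots,[v\in S_\ell]\big),$$
where $[\cdot]\in\{0,1\}$ denotes a truth value. The tables $g_v\colon\{0,1\}^\ell\to\mathbb Z$ are part of the input. As in [11], adding or comparing two integers takes constant time.

The logics $\mathsf{Am}_k\mathsf{CMSO}_1$ and $\mathsf{Am}_k\mathsf{CMSO}_2$ add the *optimality predicates*
$$\vec X\in\operatorname{Argmin}^{+i}_f(\psi)\qquad(0\le i\le k).$$
Here $f$ is additive, and $\psi$ is a formula of the extended logic whose free variables are among the set variables $\vec X$. The predicate holds if $\vec X$ satisfies $\psi$ and $f(\vec X)$ is the $(i+1)$-st smallest distinct value of $f$ on the tuples satisfying $\psi$. It is false if there is no such value. These predicates may be nested, negated and placed under quantifiers. Replacing $f$ by $-f$ gives $\operatorname{Argmax}$.

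**Theorem (Gima [11, Theorems 1 and 2]).** *There is a computable function $g$ with the following property. Given $G$, a formula $\varphi$ and the tables of its additive functions, one can find an assignment satisfying $\varphi$, or report that none exists,*

1. *in time $g(|\varphi|,k,\mathrm{cw}(G))\cdot n^2$ if $\varphi\in\mathsf{Am}_k\mathsf{CMSO}_1$, where $\mathrm{cw}$ is clique-width;*
2. *in time $g(|\varphi|,k,\mathrm{tw}(G))\cdot n$ if $\varphi\in\mathsf{Am}_k\mathsf{CMSO}_2$, where $\mathrm{tw}$ is treewidth.*

*In case 1, if a clique-width expression with $w$ labels and $N$ nodes is given, the time is $g(|\varphi|,k,w)\cdot N$.*

Gima states case 2 with $n^2$, but notes that the time is linear once a decomposition is given. We do not claim the linear bound as new.

### Previous work

Without optimality predicates, the theorem is due to Courcelle [5] and to Courcelle, Makowsky and Rotics [7]. A single outermost optimization is covered by [1, 7, 8].

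The only proof of the full theorem that we know is Gima's. It builds on the Feferman–Vaught splitting theorem for $\mathsf{CMSO}$ and has five parts:

- finiteness, up to equivalence, of the extended formulas of bounded rank, with computable normal forms;
- a translation of extended formulas through the unary clique-width operations;
- a new splitting theorem whose output depends on the two structures, proved by a double induction over the expression and the formula while maintaining optimal values for all formulas of bounded rank;
- "union-rankings", which handle the indices $i>0$;
- a reduction from treewidth to the clique-width of the incidence graph.

### What is new

Our contribution is a proof that needs neither these five parts nor Courcelle's theorem. It is one induction on the formula, and it rests on two observations.

- Splitting the language of an automaton on a fixed tree into its lightest members and the rest costs one bit of state. This follows from the single chain of inequalities (1) below. The result is again an unweighted automaton, so nesting needs no further argument.
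- The solutions of index $i$ are the lightest ones that remain after the lightest have been removed $i$ times. So only index $0$ needs a proof.

The ingredients are classical. The translation of formulas into tree automata goes back to Doner and to Thatcher and Wright [12]; see [6] for automata on clique-width expressions. Automata with node-dependent tables are essentially the bounded-width structured circuits of Capelli and Mengel [4], who prove closure under quantification, and the tree decision diagrams of [3]. Retaining the transitions that attain an optimum is Bellman's principle. It is applied to decomposable circuits in [9], and it also underlies Gima's proof. We prove everything we need about these objects.

## 2. Automata on one tree

Fix a finite set $\mathcal X$ of set variables. Fix a rooted tree $T$ with root $r$ and at most two children per node, and identify $D$ with a subset of its nodes. Write $T_t$ for the subtree rooted at $t$, and $t_1,\dots,t_d$ for the children of $t$, where $0\le d\le2$.

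We view an *assignment* $a$ of subsets of $D$ to the variables as a labelling of $T$. The *letter* $a(t)$ is the set of variables whose value contains $t$. It ranges over $\Sigma_t=2^{\mathcal X}$ if $t\in D$, and over $\Sigma_t=\{\varnothing\}$ otherwise.

An *automaton* has, for each node $t$, a finite set $Q_t$ of states and a table
$$\delta_t\colon\Sigma_t\times Q_{t_1}\times\dots\times Q_{t_d}\to Q_t.$$
It also has a set $F\subseteq Q_r$ of accepting states. Its *width* is $\max_t|Q_t|$. We call an argument $x=(\sigma,q_1,\dots,q_d)$ of $\delta_t$ a *row*. From the leaves up, an assignment $a$ determines a row and a state at every node:
$$x_t(a)=\big(a(t),q_{t_1}(a),\dots,q_{t_d}(a)\big),\qquad q_t(a)=\delta_t(x_t(a)).$$
The automaton *recognizes* the set $\{a:q_r(a)\in F\}$.

The state $q_t(a)$ depends only on the letters in $T_t$. Moreover, the letter at $t$ and the labellings of $T_{t_1},\dots,T_{t_d}$ can be chosen independently of each other. We refer to this as *independence*.

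Call $q\in Q_t$ *reachable* if $q=q_t(a)$ for some $a$. By independence, the reachable states at $t$ are the values of $\delta_t$ on rows whose states are all reachable. So one bottom-up pass finds them. We always discard the other states, together with the rows that contain them.

After this, some assignment is accepted if and only if $F\ne\varnothing$. To find one, start with an accepting state at the root, choose a row producing it, output the letter of that row, and continue at the children with the states of that row.

## 3. Optimality costs one bit

Given tables $\gamma_t\colon\Sigma_t\to\mathbb Z$, define the *weight* of an assignment by $f(a)=\sum_{t\in T}\gamma_t(a(t))$. For a set $L$ of assignments, let $\operatorname{Min}(L)$ be the set of its members of least weight, with $\operatorname{Min}(\varnothing)=\varnothing$.

**Lemma.** *From an automaton of width $s$ recognizing $L$, one can compute automata of width at most $2s$ recognizing $\operatorname{Min}(L)$ and $L\setminus\operatorname{Min}(L)$, in time $O(2^{|\mathcal X|}s^2|T|)$.*

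*Proof.* Let $f_t(a)=\sum_{u\in T_t}\gamma_u(a(u))$. For a state $q$ and a row $x=(\sigma,q_1,\dots,q_d)$ at $t$, put
$$m_t(q)=\min\{f_t(a):q_t(a)=q\},\qquad c_t(x)=\gamma_t(\sigma)+\sum_{j=1}^d m_{t_j}(q_j).$$
By independence, $c_t(x)$ is the least value of $f_t(a)$ subject to $x_t(a)=x$. Hence $m_t(q)=\min\{c_t(x):\delta_t(x)=q\}$, and one bottom-up pass computes all these numbers.

Call $a$ *tight at $t$* if $f_t(a)=m_t(q_t(a))$. For $x=x_t(a)$ we have
$$f_t(a)\;=\;\gamma_t(a(t))+\sum_{j=1}^d f_{t_j}(a)\;\ge\;c_t(x)\;\ge\;m_t(\delta_t(x)).\tag{1}$$
So $a$ is tight at $t$ exactly when both inequalities are equalities. The first is an equality exactly when $a$ is tight at every child. Whether the second is an equality depends only on $t$ and $x$. We can therefore append the bit "$a$ is tight at $t$" to the state, using the table
$$\delta'_t\big(\sigma,(q_1,b_1),\dots,(q_d,b_d)\big)=\Big(\delta_t(x),\ \big[c_t(x)=m_t(\delta_t(x))\big]\wedge b_1\wedge\dots\wedge b_d\Big),$$
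where $x=(\sigma,q_1,\dots,q_d)$.

The least weight in $L$ is $\mu=\min_{q\in F}m_r(q)$, with $\mu=\infty$ if $F=\varnothing$. Every $a\in L$ satisfies $f(a)\ge m_r(q_r(a))\ge\mu$. Thus the accepting set
$$F'=\{(q,1):q\in F,\ m_r(q)=\mu\}$$
gives $\operatorname{Min}(L)$, and the accepting set $(F\times\{0,1\})\setminus F'$ gives $L\setminus\operatorname{Min}(L)$. The work is constant per row. ∎

## 4. Proof of the theorem

We first remove element variables in the usual way. Replace each one by a fresh set variable constrained to be a singleton. Regard unary predicates and constants as fixed subsets of $D$. The formula $\varphi$ is then built by $\neg$, $\wedge$, $\exists X$ and optimality predicates from the atoms
$$Y\subseteq Z,\qquad |Y|=1,\qquad |Y|\equiv p'\pmod p,\qquad R(Y,Z).$$
Here $Y$ and $Z$ are set variables or fixed sets, and $R(Y,Z)$ means that $R(y,z)$ holds for some $y\in Y$ and $z\in Z$.

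Let $\mathcal X$ be the set of all variables of $\varphi$, free or bound. For each subformula $\psi$, including those inside optimality predicates, we build an automaton recognizing the set $L(\psi)$ of assignments that satisfy $\psi$.

### Step 1: the tree and the atoms

Whether a node $t$ belongs to $Y$ or to $Z$ is determined by $t$ and its letter. So on any tree, the first three atoms are recognized by counting the elements of $Y\setminus Z$ or of $Y$ in $T_t$, either capped at $2$ or modulo $p$. Only the atom $R(Y,Z)$ depends on the decomposition.

**Clique-width.** An expression with $w$ labels builds $G$ from single labelled vertices by three operations: disjoint union, renaming a label, and adding all edges between two distinct labels. Let $T$ be its tree, whose leaves are the vertices of $G$. Let $G_t$ be the labelled graph built at $t$. The state at $t$ consists of

- the set of labels in $G_t$ of vertices of $Y$;
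- the set of labels in $G_t$ of vertices of $Z$;
- a bit saying whether $G_t$ has an edge from $Y$ to $Z$.

At a leaf, the letter determines the state. A disjoint union takes the unions of the sets and the disjunction of the bits. A renaming is applied to both sets. Adding the edges between labels $\alpha$ and $\beta$ turns the bit on if one set contains $\alpha$ and the other contains $\beta$. We accept if the bit is on at the root. The width is at most $2^{2w+1}$.

**Treewidth.** Take a rooted tree decomposition of width $w$, with bags $B_t$. Represent each vertex $v$ by a new leaf with bag $\{v\}$, attached to the topmost bag containing $v$. Represent each edge $uv$ by a new leaf with bag $\{u,v\}$, attached to the deeper of the topmost bags of $u$ and $v$; that bag contains both. Split nodes with more than two children by copying their bags. This gives a tree decomposition $T$ in time linear in the size of the original, up to a factor depending on $w$.

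Let $Y_t$ be the set of vertices in $Y\cap T_t$, and let $Z_t$ be the set of ends of the edges in $Z\cap T_t$. The state at $t$ is
$$\big(Y_t\cap B_t,\ \ Z_t\cap B_t,\ \ [Y_t\cap Z_t\ne\varnothing]\big).$$
At a new leaf, the letter determines the state. At any other node we use that the bags containing a given vertex form a connected subtree.

- A vertex of $B_t$ that occurs in a bag of $T_{t_j}$ lies in $B_{t_j}$. So each of the two sets is the union of the corresponding sets at the children, intersected with $B_t$.
- A vertex that occurs in bags of both $T_{t_1}$ and $T_{t_2}$ lies in $B_t$. So the bit is on exactly when it is on at some child or the two sets at $t$ intersect.

Again we accept if the bit is on at the root. The width is at most $2^{2w+3}$.

### Step 2: the induction

Suppose that $\psi$ and $\psi'$ have automata of widths $s$ and $s'$.

**Negation.** For $\neg\psi$, complement the accepting set. The width is $s$.

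**Conjunction.** For $\psi\wedge\psi'$, run both automata and accept if both accept. The width is at most $ss'$.

**Quantification.** For $\exists X\,\psi$, take as the new state
$$S_t(a)=\{q_t(a'):a'\text{ agrees with }a\text{ on all variables other than }X\}.$$
By independence, $S_t(a)$ is the set of all $\delta_t(\sigma,q_1,\dots,q_d)$ with $\sigma\in\Sigma_t$, $\sigma\setminus\{X\}=a(t)\setminus\{X\}$ and $q_j\in S_{t_j}(a)$ for all $j$. This defines the new table. Accept if $S_r(a)$ meets $F$. The width is at most $2^s$.

**Optimality.** For $(X_1,\dots,X_\ell)\in\operatorname{Argmin}^{+i}_f(\psi)$, put
$$\gamma_v(\sigma)=g_v\big([X_1\in\sigma],\dots,[X_\ell\in\sigma]\big)\quad\text{for }v\in D,$$
and put $\gamma_t=0$ at all other nodes. The weight of an assignment is then its value of $f(\vec X)$. Since $\psi$ has no free variables outside $\vec X$, the weights occurring in $L(\psi)$ are exactly the values of $f$ on the tuples satisfying $\psi$. Define
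$$L_0=L(\psi),\qquad L_{j+1}=L_j\setminus\operatorname{Min}(L_j).\tag{2}$$
Each step removes exactly the assignments of the smallest remaining weight. So the predicate defines $\operatorname{Min}(L_i)$, which is empty if fewer than $i+1$ weights occur. Applying the Lemma $i+1$ times gives an automaton for this set, of width at most $2^{i+1}s$.

### Step 3: the algorithm

Build the automaton for $\varphi$. Then extract an accepted assignment, or find that none exists, as in Section 2.

By Steps 1 and 2, all widths and the number of constructions are bounded by a computable function of $|\varphi|$, $k$ and $w$. So is the work per node in each construction. The total time is therefore $g(|\varphi|,k,w)\cdot|T|$ for a computable $g$.

If no decomposition is given, we use one of the following algorithms.

- Fomin and Korhonen [10]: in time $2^{2^{O(j)}}n^2$, one can compute an expression for $G$ with at most $2^{2j+1}-1$ labels, or conclude that $\mathrm{cw}(G)>j$.
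- Bodlaender [2]: in time $2^{O(j^3)}n$, one can compute a tree decomposition of $G$ of width at most $j$, or conclude that $\mathrm{tw}(G)>j$.

Try $j=1,2,\dots$ until the algorithm succeeds. Its output is no larger than its running time, so both bounds of the theorem follow. ∎

## 5. By-products

The following remarks are not needed for the theorem.

**Indices add no expressive power.** Equation (2) can be written inside the logic. Put $\psi_0=\psi$ and $\psi_{j+1}=\psi_j\wedge\neg\big(\vec X\in\operatorname{Argmin}^{+0}_f(\psi_j)\big)$. Then $\operatorname{Argmin}^{+i}_f(\psi)=\operatorname{Argmin}^{+0}_f(\psi_i)$. So $\mathsf{Am}_k\mathsf{CMSO}$ and $\mathsf{Am}_0\mathsf{CMSO}$ define the same properties on all finite structures.

**Index $i$ multiplies the width by at most $i+2$.** After $i+1$ applications of the Lemma, a state has the form $(q,b_0,\dots,b_i)$. At each node, each application refines the partition of the assignments according to their state. An assignment that minimizes $f_t$ in its class still does so in any smaller class containing it. Hence $b_0\le b_1\le\dots\le b_i$ in every reachable state, and at most $(i+2)s$ states are reachable. This bound does not depend on the weights.

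**Counting and evaluation.** Gima also proves an evaluation version of the theorem [11, Section 3.2.2], in the style of [8]. It follows from the same automaton.

For families $\mathcal A,\mathcal B$ of tuples of sets over disjoint ground sets, let $\mathcal A\boxtimes\mathcal B$ be the family of componentwise unions. Suppose that a map $h$ sends disjoint unions of families to sums, sends $\boxtimes$ to products, and is known on families over at most one element.

Use only letters that consist of free variables of $\varphi$. Let $P_t(q)$ be the family of tuples of subsets of $D\cap T_t$ that lead to the state $q$ at $t$. Since the automaton is deterministic,
$$P_t(q)=\bigsqcup_{\delta_t(\sigma,q_1,\dots,q_d)=q}\{\sigma\}\boxtimes P_{t_1}(q_1)\boxtimes\dots\boxtimes P_{t_d}(q_d),$$
where $\sigma$ is read as a tuple of subsets of $D\cap\{t\}$. Apply $h$ to this recurrence, and sum over $q\in F$ at the root. This evaluates $h$ on the family of all solutions of $\varphi$ with $g(|\varphi|,k,w)\cdot|T|$ sums and products. For example, $h(\mathcal A)=|\mathcal A|$ counts the solutions.

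## References

[1] S. Arnborg, J. Lagergren, D. Seese. Easy problems for tree-decomposable graphs. *J. Algorithms* 12 (1991).

[2] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25 (1996), 1305–1317.

[3] F. Capelli, Y. Choi, S. Mengel, M. Muñoz, G. Van den Broeck. A canonical generalization of OBDD. arXiv:2604.05537, 2026.

[4] F. Capelli, S. Mengel. Knowledge compilation, width and quantification. arXiv:1807.04263, 2018.

[5] B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inform. and Comput.* 85 (1990).

[6] B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic.* Cambridge University Press, 2012.

[7] B. Courcelle, J. A. Makowsky, U. Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. *Theory Comput. Syst.* 33 (2000).

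[8] B. Courcelle, M. Mosbah. Monadic second-order evaluations on tree-decomposable graphs. *Theoret. Comput. Sci.* 109 (1993).

[9] A. Darwiche, P. Marquis. Compilation of propositional weighted bases. arXiv:cs/0207045, 2002.

[10] F. V. Fomin, T. Korhonen. Fast FPT-approximation of branchwidth. *STOC 2022*; arXiv:2111.03492.

[11] T. Gima. Extending Courcelle's theorem with optimality predicates. arXiv:2608.20175, 2026.

[12] J. W. Thatcher, J. B. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. *Math. Systems Theory* 2 (1968).
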